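\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{\upshape Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\orbit}{\mathbb{O}}
\newcommand{\flag}{\mathfrak{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\GL}{\mathrm{GL}}
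\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nor}[1]{\overline{#1}{}^{\,\nu}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\title[Rational Singularities for Symmetric Pair]
{Rational singularities of nilpotent orbits for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over $\C$ with Lie algebra $\lie g$.
Hinich and Panyushev showed that the normalization of a nilpotent orbit closure in $\lie g$ has rational singularities.
We prove the corresponding statement for a symmetric pair $(G,K)$ with Cartan decomposition $\lie g=\lie k+\lie s$.
It holds for every nilpotent $K$-orbit in $\lie s$ when $\lie g$ is classical, and for every Richardson orbit when $\lie g$ is arbitrary.
The Richardson orbits include all even orbits, and hence account for the components of the asymptotic cones determined by Nishiyama.

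The involution may be replaced by an automorphism of any finite order.
In this form the result covers every orbit in the degree one part of a $\Z$-graded reductive Lie algebra, exceptional types included.
The main step is a vanishing theorem on the conormal bundle of a closed $K$-orbit in a partial flag variety.
As an application, we obtain the graded $K$-multiplicities of the normalized function rings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$, with Lie algebra $\lie g$.
The closure of a nilpotent orbit in $\lie g$ need not be normal.
After normalization, however, its singularities are mild.

\begin{theorem}[Hinich \cite{Hinich}, Panyushev \cite{Panyushev}]
\label{thm:HP}
The normalization of the closure of a nilpotent $G$-orbit in $\lie g$ is Gorenstein and has rational singularities.
\end{theorem}

Because of this theorem, the function ring of a nilpotent orbit is an Euler characteristic on a partial flag variety, and its $G$-module structure can be computed (cf.\ \cite{McGovern}).

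For real reductive groups, the relevant objects are the nilpotent $K$-orbits in $\lie s$, where $\lie g=\lie k+\lie s$ is a complexified Cartan decomposition.
Their closures are the components of associated varieties of Harish-Chandra modules.
They also occur as components of asymptotic cones of semisimple orbits, and in \cite{Nishiyama} their function rings are compared with the $K$-types of degenerate principal series.
One would therefore like to have Theorem~\ref{thm:HP} for them.
Its proof uses the symplectic form of the orbit, whose top power extends to a resolution.
A $K$-orbit is Lagrangian and has no such form.
The canonical bundle of its standard resolution can even have the wrong sign for the Grauert--Riemenschneider theorem (see \S\ref{sec:example}).

We shall nevertheless obtain rational singularities in wide generality.
The proof leads outside the class of involutions, so we start with an automorphism $\theta$ of $G$ satisfying $\theta^m=1$ and a primitive $m$-th root of unity $\zeta$.
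Put
\begin{equation*}
K=(G^\theta)^\circ,\qquad \lie s=\{v\in\lie g\mid \theta v=\zeta v\}.
\end{equation*}
Symmetric pairs are the case $m=2$.
A $\Z$-grading $\lie g=\bigoplus_j\lie g(j)$ is also included: for large $m$ it gives a $\theta$ with $\lie k=\lie g(0)$ and $\lie s=\lie g(1)$.
If $\lie p$ is a $\theta$-stable parabolic subalgebra with nilradical $\lie u$, then $K(\lie u\cap\lie s)$ is the closure of one orbit, called a Richardson orbit.
Our main theorem is the following.

\begin{theorem}
\label{thm:main}
Let $\orbit$ be a nilpotent $K$-orbit in $\lie s$.
The normalization of $\overline{\orbit}$ has rational singularities, and in particular is Cohen--Macaulay, in each of the following cases.
\begin{enumerate}
\item $\lie g$ is $\lie{sl}_n$, $\lie{so}_n$ or $\lie{sp}_{2n}$, and $\orbit$ is arbitrary.
For $\lie{so}_8$ we require that $\theta$ be induced by an element of $\mathrm{O}_8$.
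\item $\lie g$ is arbitrary, and $\orbit$ is a Richardson orbit, for instance an even orbit.
\item $\lie g$ is an arbitrary $\Z$-graded reductive Lie algebra, and $\orbit$ is any orbit in $\lie g(1)$.
\end{enumerate}
\end{theorem}

Every involution of $\lie{so}_8$ is conjugate to one allowed in (1), so all classical symmetric pairs are covered.
We do not settle the non-Richardson orbits of exceptional symmetric pairs (Problem~\ref{problem}).
All three cases come from one vanishing theorem.

\begin{theorem}
\label{thm:vanishing}
Let $P$ be a $\theta$-stable parabolic subgroup, let $\lie u$ be the nilradical of its Lie algebra, and put $Q=K\cap P$.
For every globally generated line bundle $\calL$ on $G/P$, we have
\begin{equation*}
H^i\bigl(K\times_Q(\lie u\cap\lie s),\,\calL\bigr)=0\qquad(i>0).
\end{equation*}
\end{theorem}

For a symmetric pair, the variety in the theorem is the conormal bundle of a closed $K$-orbit in $G/P$.

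Several special cases of Theorem~\ref{thm:main} were known.
For $(\GL_{p+q},\GL_p\times\GL_q)$, and for cyclic quivers in general, it follows from Lusztig's embedding into affine Schubert varieties \cite[\S 11]{Lusztig}.
Spherical orbits are covered by the theory of spherical varieties, and Kempf's theorem \cite{Kempf} applies when the homogeneous bundle is completely reducible.
Ohta \cite{Ohta} studied the singularities in types AI and AII.
Kra\'skiewicz and Weyman \cite{KW1,KW2} examined gradings of $G_2$, $F_4$, $E_6$ and $E_7$ orbit by orbit.
We know of no earlier uniform result for any of (1)--(3).

\medskip

Let us indicate the method and its sources.
The variety in Theorem~\ref{thm:vanishing} is a component of the fixed locus of an automorphism of $T^*(G/P)$.
Its cohomology is a direct summand of that of the derived fixed locus (cf.\ \cite{ACH}), which we compute with a tilting bundle.
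The bundle is constructed in characteristic $p$ as in \cite{BMR,Kaledin,BM}.
The idea that such a bundle confines a twisted trace to non-positive degrees is due to Propp \cite{Propp}, who used it to show that the coherent Springer sheaf of \cite{BCHN} and its parabolic analogues lie in degree zero.
For inner $\theta$, we expect that Theorem~\ref{thm:vanishing} can also be extracted from his work.
We give a direct proof, which includes outer automorphisms.

For (1) we use the passage from $V$ to $V/\ker x$, familiar from the work of Kraft and Procesi \cite{KP} and from the theta lifting of orbits \cite{NOZ}.
The point is that it produces a square root of $x$ which is an \emph{even} nilpotent element for another automorphism.
The function rings are treated in \S\ref{sec:functions}, and an example in type $G_2$ is given in \S\ref{sec:example}.

\section{Rational Singularities}
\label{sec:rational}

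We write $Z^\nu$ for the normalization of a variety $Z$, and $\nor{\orbit}$ for that of an orbit closure.

\begin{definition}
A normal complex variety $Z$ has \emph{rational singularities} if $R^if_*\calO=0$ $(i>0)$ for one, and then for every, resolution $f$ of $Z$.
\end{definition}

We need two criteria.

\begin{theorem}[Kov\'acs \cite{Kovacs}]
\label{thm:Kovacs}
Let $f:Y\to Z$ be a proper morphism of complex varieties with $Y$ smooth.
If $\calO_Z\to Rf_*\calO_Y$ has a left inverse in the derived category, then $Z$ has rational singularities.
\end{theorem}

\begin{theorem}[Boutot \cite{Boutot}]
\label{thm:Boutot}
Let $A\subset B$ be finitely generated $\C$-algebras such that $A$ is a direct summand of $B$ as an $A$-module.
If $\Spec B$ has rational singularities, then so does $\Spec A$.
\end{theorem}

Recall that a normal domain over $\C$ is a direct summand of any domain which is finite over it.
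The projection is the field trace divided by the degree.

\begin{lemma}
\label{lemma:criterion}
Let $Y$ be a smooth connected variety with a proper surjective morphism to an affine variety $Z$.
If $H^i(Y,\calO_Y)=0$ for $i>0$, then $Z^\nu$ has rational singularities.
\end{lemma}

\begin{proof}
The morphism lifts to $f:Y\to Z^\nu$, and $Rf_*\calO_Y=f_*\calO_Y$.
The domain $\C[Y]$ is finite over $\C[Z^\nu]$, so the inclusion splits.
Now apply Theorem~\ref{thm:Kovacs}.
\end{proof}

\section{Richardson orbit for graded Lie algebra}
\label{sec:Richardson}

Let $\theta$, $\zeta$, $K$ and $\lie s$ be as in the Introduction.
By Vinberg \cite{Vinberg1,Vinberg2}, there are finitely many nilpotent $K$-orbits in $\lie s$.
Moreover, a nonzero nilpotent $x\in\lie s$ belongs to an $\lie{sl}_2$ triple $\{x,h,y\}$ with $h\in\lie k$ and $\theta y=\zeta^{-1}y$.
We indicate the eigenvalues of $\ad h$ by subscripts, as in $\lie k_{\ge0}$ or $\lie s_{\ge2}$, and call $x$ \emph{even} if all the eigenvalues on $\lie g$ are even.

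Let $Q_x\subset K$ be the parabolic subgroup with Lie algebra $\lie k_{\ge0}$.
The representation theory of $\lie{sl}_2$ gives $[\lie k_{\ge0},x]=\lie s_{\ge2}$, so $Q_xx$ is dense in $\lie s_{\ge2}$.
The stabilizer of $x$ in $K$ lies in $Q_x$.
Hence
\begin{equation}
\label{eq:resolution}
K\times_{Q_x}\lie s_{\ge2}\longrightarrow\overline{Kx}
\end{equation}
is a resolution of singularities.

Now take a $\theta$-stable parabolic subgroup $P$, and put $\flag_P=G/P$ and $Q=K\cap P$.
Using the Killing form, we regard $T^*\flag_P$ as the variety of pairs $(\lie p',v)$, where $\lie p'$ is conjugate to $\lie p$ and $v$ is in the nilradical of $\lie p'$.
It carries the automorphism
\begin{equation*}
\gamma(\lie p',v)=(\theta\lie p',\ \zeta^{-1}\theta v),\qquad \gamma^m=1.
\end{equation*}

\begin{lemma}
\label{lemma:fixed}
The variety $K/Q$ is projective, and $K\times_Q(\lie u\cap\lie s)$ is a connected component of the fixed locus $(T^*\flag_P)^\gamma$.
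\end{lemma}

\begin{proof}
The fixed locus $\flag_P^\theta$ is smooth and projective.
Its tangent space at a point $\lie p'$ is $\lie k/(\lie k\cap\lie p')$.
So every $K$-orbit in it is open, and is therefore a connected component.
The fiber of $(T^*\flag_P)^\gamma$ over $\lie p$ is $\lie u\cap\lie s$.
\end{proof}

It follows that $K\times_Q(\lie u\cap\lie s)\to\lie s$ is proper.
Its image is irreducible and consists of nilpotent elements.

\begin{definition}[cf.\ \cite{Trapa}]
The dense $K$-orbit in $K(\lie u\cap\lie s)$ is the \emph{Richardson orbit} attached to $\lie p$.
\end{definition}

\begin{proposition}
\label{prop:Richardson}
Every even orbit is a Richardson orbit.
If $\theta$ comes from a $\Z$-grading, with $\lie k=\lie g(0)$ and $\lie s=\lie g(1)$, then every orbit in $\lie s$ is a Richardson orbit.
\end{proposition}

\begin{proof}
The zero orbit is attached to $\lie p=\lie g$.
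For $x\neq0$ it suffices, by \eqref{eq:resolution}, to find $\lie p$ with $\lie u\cap\lie s=\lie s_{\ge2}$.
If $x$ is even, take $\lie p=\lie g_{\ge0}$.
In the $\Z$-graded case, let $d$ be the derivation which is $j$ on $\lie g(j)$.
It commutes with $\ad h$, since $h\in\lie g(0)$.
Let $\lie p$ be the sum of the non-negative eigenspaces of $\ad h-d$.
This is a $\theta$-stable parabolic subalgebra, and $\lie u\cap\lie g(1)$ is the part of $\lie g(1)$ where $\ad h>1$.
\end{proof}

\section{Tilting bundle}
\label{sec:tilting}

In this section the ground field $k$ is algebraically closed, and its characteristic $p$ is larger than the Coxeter numbers of $G$.
We assume that $G$ is semisimple and simply connected, and that $\theta$ is an automorphism of $G$ preserving $P$.
Let $\calL$ be a line bundle on $\calP=G/P$, and suppose that
\begin{equation}
\label{eq:hypothesis}
H^i(\calP,\,S^nT_{\calP}\otimes\calL^j)=0\qquad(i>0,\ n\ge0,\ j\ge0).
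\end{equation}

Let $F:\calP\to\calP^{(1)}$ be the Frobenius morphism, and put $X=T^*\calP^{(1)}$.
We use the letters $\theta$ and $\calL$ also for their Frobenius twists on $X$.
Let $t=(t_1,\dots,t_N)$ be the components of the moment map $X\to\mathbb A^N$.
This map is projective, and the $t_i$ generate the ideal of the zero section.
Put
\begin{equation*}
\widehat X=X\times_{\mathbb A^N}\Spec k[[t]].
\end{equation*}
All closed points of $\widehat X$ lie on the zero section.
Both $\theta$ and the dilations of the fibers act on $\widehat X$.

We use two results of Bezrukavnikov, Mirkovi\'c and Rumynin \cite[\S 2.2 and Theorem 3.2]{BMR} on the sheaf $\calD$ of crystalline differential operators.
\begin{itemize}
\item[(a)] The sheaf $F_*\calD_{\calP}$ comes from an Azumaya algebra $\calD$ on $X$.
On the zero section, $\calD$ is split by the module $F_*\calO_{\calP}$.
\item[(b)] On the full flag variety $\flag$, the functor $R\Gamma$ is an equivalence from the bounded derived category of coherent $\calD_{\flag}$-modules to that of finitely generated $\Gamma(\calD_{\flag})$-modules.
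Its inverse is $\calD_{\flag}\otimes^L_{\Gamma(\calD_{\flag})}(-)$.
\end{itemize}
The following construction is known (\cite{Kaledin,BM}).
We go through it in order to keep track of the automorphisms.

\begin{proposition}
\label{prop:tilting}
There is a vector bundle $\calE$ on $\widehat X$ with the following properties.
\begin{enumerate}
\item $H^i(\widehat X,\sEnd\,\calE\otimes\calL^j)=0$ for $i>0$ and $j\ge0$.
\item If $\calF\in D^-_{\mathrm{coh}}(\widehat X)$ and $R\Gamma(\calE\otimes\calF)=0$, then $\calF=0$.
\item The isomorphism class of $\calE$ is fixed by $\theta$ and by all dilations.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_n$ be the $n$-th infinitesimal neighborhood of the zero section.
The ideal of $X_{n-1}$ in $X_n$ is $S^nT_{\calP^{(1)}}$.
The obstruction to extending a splitting module of $\calD$ from $X_{n-1}$ to $X_n$ lies in $H^2$ of this sheaf, and the extensions are classified by $H^1$.
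Both groups vanish by \eqref{eq:hypothesis}.
Thus $F_*\calO_{\calP}$ extends, uniquely up to isomorphism, to a compatible system of splitting modules.
By Grothendieck's existence theorem, we get $\calE$ with $\sEnd\,\calE\simeq\calD|_{\widehat X}$.
Since $\theta$ preserves $\calD$ and $F_*\calO_{\calP}$, the uniqueness gives $\theta^*\calE\simeq\calE$.

(1) We have $H^i(X,\calD\otimes\calL^j)=H^i(\calP,\calD_{\calP}\otimes\calL^{pj})$.
This vanishes for $i>0$, by the order filtration and \eqref{eq:hypothesis}.
Now use flat base change.

(2) Let $\calF'$ be the tensor product of $\calF$ with the Koszul complex of $t$.
Its cohomology sheaves are coherent and are killed by $t$.
So $\mathcal M=\calE\otimes\calF'$ can be viewed as a bounded above complex of $\calD_{\calP}$-modules with coherent cohomology, and $R\Gamma(\mathcal M)=0$.
Let $\pi:\flag\to\calP$ be the projection.
Then $\pi^*\mathcal M$ is a complex of $\calD_{\flag}$-modules of the same kind.
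Since $R\pi_*\calO=\calO$, we have $R\Gamma(\pi^*\mathcal M)=0$.

Put $\mathcal M_n=\tau_{\ge-n}\pi^*\mathcal M$.
The truncation triangle shows that $R\Gamma(\mathcal M_n)$ lies in degrees $\le\dim\flag-n$.
By (b), the same is true of $\mathcal M_n$.
Letting $n$ grow, we get $\pi^*\mathcal M=0$.
Hence $\calF'=0$, and $\calF=0$ by Nakayama's lemma.

(3) It remains to treat the dilations.
Put $S=k[q^{\pm1}][[t]]$ and $X_S=X\times_{\mathbb A^N}\Spec S$.
Let $\pr$ and $a$ be the two maps $X_S\to\widehat X$ given by the projection and by dilation by $q$, and put $\mathcal H=\mathcal{H}om(\pr^*\calE,a^*\calE)$.
Restriction to $q=1$ yields an exact sequence
\begin{equation*}
H^0(\mathcal H)\to\End\calE\to H^1(\mathcal H)\xrightarrow{\,q-1\,}H^1(\mathcal H)\to H^1(\sEnd\,\calE)=0.
\end{equation*}
A surjective endomorphism of the finitely generated $S$-module $H^1(\mathcal H)$ is injective.
So the identity of $\calE$ lifts to some $\varphi\in H^0(\mathcal H)$.

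The locus where $\varphi$ is not invertible has closed image in $\Spec S$.
This image misses the point $q=1$, $t=0$, so it meets the curve $t=0$ in a finite set.
Therefore $c^*\calE\simeq\calE$ for all but finitely many $c\in k^\times$.
The $c$ with this property form a subgroup, which must then be all of $k^\times$.
\end{proof}

Let $\widehat X^2$ be the base change of $X\times X$ to $\Spec k[[t,t']]$.
It has two flat projections to $\widehat X$.
Its diagonal $\Delta$ is isomorphic to $\widehat X$.

\begin{proposition}
\label{prop:diagonal}
On $\widehat X^2$ there is a resolution
$\cdots\to\mathcal B_1\to\mathcal B_0\to\calO_\Delta\to0$
in which each $\mathcal B_i$ is a finite direct sum of copies of $\calE^\vee\boxtimes\calE$.
\end{proposition}

\begin{proof}
The algebra $\Lambda=\End\calE$ is finite over $k[[t]]$.
So the completed tensor product $\Lambda\widehat\otimes_k\Lambda^{\mathrm{op}}$ is finite over $k[[t,t']]$, and is Noetherian.
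Choose a resolution $M_\bullet$ of the bimodule $\Lambda$ by finite sums of copies of $\Lambda\widehat\otimes_k\Lambda$, starting with the multiplication map.
The algebra $\Lambda$ acts on $\calE$ from the left and on $\calE^\vee$ from the right.
Replacing each copy of $\Lambda\widehat\otimes_k\Lambda$ by $\calE^\vee\boxtimes\calE$, we obtain a complex $\mathcal B_\bullet$.
The natural pairing maps it to $\calO_\Delta$.
Let $\mathcal C$ be the cone of this map.

Fix a closed point $z\in\widehat X$, with fiber $\calE(z)$.
The derived restriction $\mathcal C_z$ of $\mathcal C$ to $\widehat X\times\{z\}$ is the cone of
\begin{equation*}
\calE^\vee\otimes_\Lambda\bigl(M_\bullet\otimes_\Lambda\calE(z)\bigr)\longrightarrow k_z .
\end{equation*}
By Proposition~\ref{prop:tilting}(1), the functor $R\Gamma(\calE\otimes-)$ turns this map into
$M_\bullet\otimes_\Lambda\calE(z)\to\calE(z)$.
Each $M_i$ is flat as a right $\Lambda$-module, being a direct product of copies of the Noetherian ring $\Lambda$.
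So the last map is a quasi-isomorphism, and $\mathcal C_z=0$ by Proposition~\ref{prop:tilting}(2).
Thus the derived fibers of $\mathcal C$ vanish at all closed points, and $\mathcal C=0$ by Nakayama's lemma.
\end{proof}

\section{Vanishing theorem for symmetric pair}
\label{sec:vanishing}

We first compare a fixed locus with the derived intersection of the diagonal and the graph.

\begin{lemma}
\label{lemma:summand}
Let $X$ be a smooth variety over $k$, and let $\gamma$ be an automorphism of $X$ whose order is finite and prime to $p$.
Let $\Delta_\gamma\subset X\times X$ be its graph, and put $Y=X^\gamma$.
Then $\calO_Y$ is a direct summand of $R\pr_{1*}(\calO_\Delta\otimes^L\calO_{\Delta_\gamma})$ in the derived category of $\calO_X$-modules.
\end{lemma}

\begin{proof}
The scheme $Y$ is smooth.
Let $j:Y\times Y\to X\times X$ be the inclusion and $\delta:Y\to Y\times Y$ the diagonal.
Both $\calO_\Delta$ and $\calO_{\Delta_\gamma}$ restrict onto $\delta_*\calO_Y$, so we have a morphism
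\begin{equation}
\label{eq:localization}
\calO_\Delta\otimes^L\calO_{\Delta_\gamma}\longrightarrow
j_*\bigl(\delta_*\calO_Y\otimes^L_{Y\times Y}\delta_*\calO_Y\bigr)=j_*\delta_*L\delta^*\delta_*\calO_Y .
\end{equation}
We claim that it is an isomorphism.
Both sides are supported on the diagonal of $Y$.
At a closed point of $Y$, choose formal coordinates $(u,v)$ on $X$ such that $\gamma$ fixes $u$ and acts linearly on $v$ without the eigenvalue $1$.
Then the left side is the Koszul complex of the sequence $(0,\dots,0,(1-\gamma)v)$ over $k[[u,v]]$.
The right side is that of $(0,\dots,0)$ over $k[[u]]$.
The map \eqref{eq:localization} is reduction modulo the regular sequence $(1-\gamma)v$, which proves the claim.

Finally, the composite
$\calO_Y=L\delta^*\calO_{Y\times Y}\to L\delta^*\delta_*\calO_Y\to\calO_Y$
is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
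By Lemma~\ref{lemma:fixed}, it is enough to prove
\begin{equation}
\label{eq:goal}
H^i\bigl((T^*\flag_P)^\gamma,\calL\bigr)=0\qquad(i>0).
\end{equation}
We may replace $G$ by the simply connected cover of its derived group.

Let us first prove \eqref{eq:goal} in the situation of \S\ref{sec:tilting}, assuming $\theta^m=1$, $\zeta^m=1$ and $p\nmid m$.
A Frobenius twist does not affect the assertion, so we work on $X$, where $\gamma$ is the product of $\theta$ and a dilation.
Put
\begin{equation*}
N^i=H^i\bigl(X\times X,\ \calO_\Delta\otimes^L\calO_{\Delta_\gamma}\otimes\pr_1^*\calL\bigr).
\end{equation*}
This is a finitely generated $k[t]$-module.
By flat base change, its $t$-adic completion is the same cohomology group taken on $\widehat X^2$.
By Proposition~\ref{prop:diagonal}, the latter is the hypercohomology of the complex $\mathcal B_\bullet|_{\Delta_\gamma}\otimes\calL$ on $\Delta_\gamma\simeq\widehat X$.
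This complex lies in degrees $\le0$, and its terms are sums of copies of
\begin{equation*}
\calE^\vee\otimes\gamma^*\calE\otimes\calL\simeq\sEnd\,\calE\otimes\calL ,
\end{equation*}
by Proposition~\ref{prop:tilting}(3).
These sheaves have no higher cohomology, and $R\Gamma$ has finite cohomological dimension.
Hence the completion of $N^i$ is zero for $i>0$.
By Lemma~\ref{lemma:summand}, $H^i(X^\gamma,\calL)$ is a direct summand of $N^i$.
It is a finitely generated graded $k[t]$-module with zero completion, so it vanishes.

Now we return to $\C$.
The cotangent bundle $T^*\flag_P$ has trivial canonical bundle, and its moment map is proper and generically finite onto its image.
So \eqref{eq:hypothesis} holds over $\C$, by the relative Kawamata--Viehweg vanishing theorem.

Choose a finitely generated subring $A\subset\C$, containing $\zeta$ and $1/m$, over which $G$, $P$, $\theta$ and $\calL$ are defined and $\calL$ is globally generated.
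The total space of $T^*\flag_P\oplus\calL^{-1}$ is flat over $A$ and proper over an affine space over $A$.
The higher cohomology of its structure sheaf is finitely generated over a polynomial ring over $A$, and it vanishes after tensoring with $\C$.
After inverting one element of $A$, it is zero.
Then \eqref{eq:hypothesis} holds on every fiber, simultaneously for all $n$ and $j$.

Since $m$ is invertible, $\flag_P^\theta$ is smooth and projective over $A$, and $(T^*\flag_P)^\gamma$ is the total space of a vector bundle $\mathcal U$ on it.
Both are compatible with base change.
Take a geometric closed point of $\Spec A$ of large characteristic.
On the fiber over it, we have just shown that
$H^i(\flag_P^\theta,S^n\mathcal U^*\otimes\calL)=0$ for all $i>0$ and $n\ge0$.
By semicontinuity, applied to each $n$, the same holds over $\C$.
This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
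If $\orbit$ is the Richardson orbit attached to $\lie p$, then $K\times_Q(\lie u\cap\lie s)\to\overline{\orbit}$ is proper and surjective.
So Theorem~\ref{thm:vanishing} and Lemma~\ref{lemma:criterion} give the assertion for $\orbit$.
The remaining statements follow from Proposition~\ref{prop:Richardson}.
\end{proof}

\section{Square root of nilpotent element}
\label{sec:classical}

To treat the classical algebras together, let $\Sigma$ be a finite group acting on $\GL(V)$ by algebraic automorphisms, and let $\chi$ be a character of $\Sigma$.
Put
\begin{equation}
\label{eq:classical}
K=(\GL(V)^\Sigma)^\circ,\qquad
\lie s=\{Z\in\lie{gl}(V)\mid\sigma Z=\chi(\sigma)Z\ \ (\sigma\in\Sigma)\}.
\end{equation}
This is a pair of the kind considered so far.
Indeed, take $G=(\GL(V)^{\ker\chi})^\circ$, and let $\theta$ be a generator of the cyclic group $\Sigma/\ker\chi$.

Conversely, the pairs of Theorem~\ref{thm:main}(1) have this form, up to a center which does not affect nilpotent orbits.
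For $\lie{sl}(V)$, extend $\theta$ to $\GL(V)$ and take $\Sigma=\Z/m$.
For $\lie{so}(V)$ and $\lie{sp}(V)$, the automorphism $\theta$ is conjugation by an isometry.
We then take $\Sigma=\Z/2\times\Z/m$, where the first factor acts by the involution defining $\lie g$ and lies in $\ker\chi$.

An element $\sigma\in\Sigma$ acts on $\lie{gl}(V)$ either by $Z\mapsto gZg^{-1}$ or by $Z\mapsto-Z^\dagger$.
In the second case, $Z^\dagger$ is defined by $b(Zu,v)=b(u,Z^\dagger v)$ for a nondegenerate bilinear form $b$, which need not be symmetric or skew.
Put $\epsilon(\sigma)=1$ in the first case and $\epsilon(\sigma)=-1$ in the second.
This is the sign by which $\sigma$ acts on scalars, and we have
\begin{equation}
\label{eq:square}
\sigma(Z^2)=\epsilon(\sigma)\,(\sigma Z)^2 .
\end{equation}

Fix a nonzero nilpotent element $x\in\lie s$.
Put $V'=V/\ker x$ and $\widetilde V=V\oplus V'$, and define $\widetilde x\in\lie{gl}(\widetilde V)$ by
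\begin{equation*}
\widetilde x(u\oplus\bar v)=xv\oplus\bar u\qquad(u,v\in V).
\end{equation*}
Then $\widetilde x^{\,2}|_V=x$.
A Jordan block of $x$ of size $r$ gives a Jordan block of $\widetilde x$ of size $2r-1$.
All these sizes are odd, so \emph{$\widetilde x$ is even}.
We extend the symmetry to $\widetilde V$ by means of the finite group
\begin{equation*}
\widetilde\Sigma=\{(\sigma,c)\in\Sigma\times\C^\times\mid c^2=\epsilon(\sigma)\chi(\sigma)\}.
\end{equation*}

\begin{lemma}
For each $(\sigma,c)\in\widetilde\Sigma$, there is a unique automorphism of $\GL(\widetilde V)$ which preserves $\GL(V)$ and $\GL(V')$, restricts to $\sigma$ on $\GL(V)$, and multiplies $\widetilde x$ by $c$.
\end{lemma}

\begin{proof}
If $\sigma$ is conjugation by $g$, then $gxg^{-1}=c^2x$, so $g$ induces a map $\bar g$ of $V'$.
Conjugation by $g\oplus c\bar g$ has the required properties.

If $\sigma Z=-Z^\dagger$, then $b(xu,v)=c^2b(u,xv)$.
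Hence $b'(\bar u,\bar v)=-c\,b(u,xv)$ is a well-defined nondegenerate form on $V'$.
We have
\begin{equation*}
b'(\widetilde xu,\bar v)=-c\,b(u,\widetilde x\bar v),\qquad
b(\widetilde x\bar v,u)=c^2b(v,xu)=-c\,b'(\bar v,\widetilde xu).
\end{equation*}
So $-\widetilde x^{\,\dagger}=c\,\widetilde x$ with respect to $b\oplus b'$, and this form defines the desired automorphism.

For uniqueness, consider an automorphism which is trivial on $\GL(V)$ and fixes $\widetilde x$.
It does not invert the determinant, so it is inner.
It is then conjugation by some $1\oplus g'$.
Since $\widetilde x$ maps $V$ onto $V'$, we get $g'=1$.
\end{proof}

By the uniqueness, these automorphisms form an action of $\widetilde\Sigma$.
Define $\widetilde K$ and $\widetilde{\lie s}$ by \eqref{eq:classical}, using the character $(\sigma,c)\mapsto c$.
The element $(1,-1)$ acts as conjugation by $1\oplus(-1)$.
Therefore
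\begin{equation*}
\widetilde K=K\times H,\qquad H=(\GL(V')^{\widetilde\Sigma})^\circ,
\end{equation*}
and each $Z\in\widetilde{\lie s}$ is a pair of maps $Z_1:V\to V'$ and $Z_2:V'\to V$.
By \eqref{eq:square}, we obtain a morphism
\begin{equation*}
\phi:\widetilde{\lie s}\to\lie s,\qquad\phi(Z)=Z^2|_V=Z_2Z_1 .
\end{equation*}
It is $K$-equivariant and $H$-invariant, and $\phi(\widetilde x)=x$.

\begin{lemma}
\label{lemma:finite}
The ring $\C[\widetilde{\lie s}]^H$ is a finite module over $\phi^*\C[\lie s]$.
\end{lemma}

\begin{proof}
Since $\phi$ is homogeneous, it suffices to show that $\phi^{-1}(0)$ is contained in the null cone of $H$.
Suppose $Z_2Z_1=0$, and consider the flag
\begin{equation*}
U_1=\operatorname{im}Z_1\ \subset\ U_2=\ker Z_2\ \subset\ V'.
\end{equation*}
Let $\mathcal S$ be the set of one-parameter subgroups of $\GL(V')$ which split this flag, with weights $1,0,-1$ on $U_1$, $U_2/U_1$, $V'/U_2$.

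The group $\widetilde\Sigma$ preserves $\mathcal S$.
Indeed, $Z$ is an eigenvector of each of its elements.
An element with $\epsilon=1$ therefore preserves $U_1$ and $U_2$.
For an element with $\epsilon=-1$, the space $U_2$ is both the left and the right orthogonal of $U_1$ for the corresponding form.

Now $\mathcal S$ is a torsor under the unipotent radical of the stabilizer of the flag.
A finite group has trivial $H^1$ with coefficients in a complex unipotent group.
So $\widetilde\Sigma$ fixes some $\lambda\in\mathcal S$.
Then $\lambda$ takes values in $H$, and $\lambda(s)Z=sZ$ tends to $0$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume $\orbit=Kx$ with $x\ne0$.
Put $\orbit'=\widetilde K\widetilde x$ and $B=\C[\nor{\orbit'}]$.
The orbit $\orbit'$ is even, so $\Spec B$ has rational singularities by Theorem~\ref{thm:main}(2).

We have $\phi(\orbit')=\orbit$, which gives an inclusion $\C[\overline{\orbit}]\subset B^H$.
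The ring $B^H$ is finite over $\C[\widetilde{\lie s}]^H$, because $B$ is a finitely generated $H$-equivariant $\C[\widetilde{\lie s}]$-module.
By Lemma~\ref{lemma:finite}, it is finite over $\C[\overline{\orbit}]$.
Being a normal domain, it contains $\C[\nor{\orbit}]$, and contains it as a direct summand.
Also $B^H$ is a direct summand of $B$, since $H$ is reductive.
Theorem~\ref{thm:Boutot} completes the proof.
\end{proof}

\begin{remark}
For $(\GL_n,\mathrm{SO}_n)$, the pair $(\widetilde K,\widetilde{\lie s})$ is again symmetric, of type BDI.
If $x$ has Jordan type $[2,1^{n-2}]$, then $\overline{\orbit'}$ is the cone of isotropic vectors and $\phi(v)=v\,{}^tv$.
For the types BDI, CI, CII and DIII, the new automorphism has order four.
This is why we could not confine ourselves to involutions.
\end{remark}

\section{Function ring and asymptotic cone}
\label{sec:functions}

Let $\orbit=Kx$ be a nonzero nilpotent orbit, and let $h$ be as in \S\ref{sec:Richardson}.
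Choose a maximal torus of $K$ whose Lie algebra contains $h$, and a system of positive roots which are non-negative on $h$.
We write $W_K$ for the Weyl group, $\rho_K$ for half the sum of the positive roots, and $\tau_\lambda$ for the irreducible $K$-module of highest weight $\lambda$.
Let $p_n(\mu)$ be the dimension of the $\mu$-weight space of $S^n(\lie s_{\ge2})$.
Thus $p_n$ is a graded partition function for the weights of $\lie s_{\ge2}$.

\begin{corollary}
\label{cor:multiplicity}
In each case of Theorem~\ref{thm:main}, the structure sheaf of $K\times_{Q_x}\lie s_{\ge2}$ has no higher cohomology.
The multiplicity of $\tau_\lambda^*$ in the degree $n$ part of $\C[\nor{\orbit}]$ is
\begin{equation}
\label{eq:multiplicity}
\sum_{w\in W_K}\sgn(w)\,p_n\bigl(w(\lambda+\rho_K)-\rho_K\bigr).
\end{equation}
In particular, this alternating sum is non-negative.
\end{corollary}

\begin{proof}
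The map \eqref{eq:resolution} factors through a resolution of $\nor{\orbit}$, which gives the first assertion.
So $\C[\nor{\orbit}]_n$ equals the Euler characteristic of the bundle on $K/Q_x$ with fiber $S^n(\lie s_{\ge2})^*$.
Pull this bundle back to the full flag variety of $K$, filter it by line bundles, and apply the Borel--Weil--Bott theorem.
\end{proof}

Now let $\theta$ be an involution and let $x\in\lie s$ be even.
Normalize the triple as in \cite{Nishiyama}, so that $y$ is the complex conjugate of $x$, and put $a=\sqrt{-1}\,(x-y)$.
The main theorem of \cite{Nishiyama} says that the asymptotic cone of the semisimple orbit of $a$ is the closure of $Gx\cap\lie s$.

\begin{corollary}
For every symmetric pair and every even $x$, each irreducible component of this asymptotic cone has a normalization with rational singularities.
The function ring of the normalization is that of the conormal bundle of a closed $K$-orbit in $\flag_P$, where $\lie p=\lie g_{\ge0}$.
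Its graded $K$-multiplicities are given by \eqref{eq:multiplicity}.
\end{corollary}

\begin{proof}
The components are the closures of the orbits $Kx_i\subset Gx\cap\lie s$, and each $x_i$ is even.
The parabolic subalgebra defined by $x_i$ is $\theta$-stable and $G$-conjugate to $\lie p$.
So the resolution \eqref{eq:resolution} for $x_i$ is the conormal bundle of a closed $K$-orbit in $\flag_P$.
Now apply Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:multiplicity}.
\end{proof}

No assumption is needed here on the stabilizers, on normality, or on the codimension of the boundary.

The square root construction uses the defining representation of a classical group.
We have found no substitute for it in the exceptional types.

\begin{problem}
\label{problem}
Does $\nor{\orbit}$ have rational singularities for the non-Richardson orbits of the exceptional symmetric pairs?
\end{problem}

\section{Example: split group of type $G_2$}
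\label{sec:example}

Let $G$ be of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$.
Let $\theta$ act by $(-1)^j$ on the root spaces of height $j$.
Then $K=(\mathrm{SL}_2\times\mathrm{SL}_2)/\{\pm1\}$, with positive roots $\alpha+\beta$ and $3\alpha+\beta$.
We record a weight by its values on the two corresponding coroots, so that $\lie s=\tau_{3,1}$.
All $K$-modules are self-dual.

Take the principal nilpotent element $x=e_\alpha+e_\beta$.
It is even, $P$ is a Borel subgroup, and $K/Q=\mathbb P^1\times\mathbb P^1$.
The roots of $\lie u\cap\lie s=\lie s_{\ge2}$ are
\begin{equation*}
\alpha=(-1,1),\quad\beta=(3,-1),\quad2\alpha+\beta=(1,1),\quad3\alpha+2\beta=(3,1).
\end{equation*}
Their sum is $(6,2)$.
So the canonical bundle of the conormal bundle $K\times_Q\lie s_{\ge2}$ is the pullback of $\calO(4,0)$.
The Grauert--Riemenschneider theorem and its version for nef line bundles give vanishing for $\calO(4+i,j)$ with $i,j\ge0$.
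They do not apply to the structure sheaf.

Let us compute the first terms of the function ring from \eqref{eq:multiplicity}.
In degree one, the weights $(-1,1)$ and $(3,-1)$ contribute nothing, and
\begin{equation*}
\C[\nor{\orbit}]_1=\tau_{3,1}\oplus\tau_{1,1}.
\end{equation*}
The second summand does not occur in $\lie s^*$.
Hence $\overline{\orbit}$ is not normal, and the normalization in Theorem~\ref{thm:main} cannot be omitted.

In degree two, the weights are
\begin{gather*}
(-2,2),\quad(6,-2),\quad(0,2),\quad(6,0),\\
(2,0),\quad(4,0),\quad(2,2),\quad(2,2),\quad(4,2),\quad(6,2).
\end{gather*}
The line bundles of the first two weights have $H^1$ equal to $\tau_{0,2}$ and $\tau_{6,0}$.
Theorem~\ref{thm:vanishing} forces these groups to cancel against the sections for the next two weights.
What remains is
\begin{equation*}
\C[\nor{\orbit}]_2=\tau_{2,0}\oplus\tau_{4,0}\oplus\tau_{2,2}^{\oplus2}\oplus\tau_{4,2}\oplus\tau_{6,2}.
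\end{equation*}

\end{document}
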